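\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Conjecture}[Lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\ol}{\overline}

\title{A multiplicity estimate for Drinfeld quasi-modular forms
by reduction modulo a prime.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note gives a short proof of the multiplicity estimate for Drinfeld
quasi-modular forms stated by Bosser and Pellarin in
\cite[Theorem~1.2]{BP3}. The proof also removes the logarithmic factor from
that estimate, and so settles the conjecture which motivated it.

We first fix some notation. Let $q$ be a power of a prime $p$, put
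$A=\FF_q[\theta]$ and $K=\FF_q(\theta)$, and let $C$ be the completion of an
algebraic closure of $K_\infty=\FF_q((1/\theta))$. All quasi-modular forms
below are forms for $\GL_2(A)$ on $\Omega=C\setminus K_\infty$. Such a form
$f$ is a power series in the usual parameter at infinity $u$, and
$\nu_\infty(f)$ denotes the order of this series. The problem is to bound
$\nu_\infty(f)$ in terms of the weight and the depth. The expected answer is
\cite[Conjecture~1.1]{BP3}:

\begin{Conjecture}[Bosser--Pellarin]\label{conjecture}
For some constant $c(q)$, every non-zero quasi-modular form $f$ of weight $w$
and depth $l\geq1$ satisfies $\nu_\infty(f)\leq c(q)\,l(w-l)$.
\end{Conjecture}

Over the complex numbers, such a bound comes from the resultant of $f$ and
its derivative. In the Drinfeld setting this resultant vanishes for
infinitely many irreducible forms $f$ (see \cite[\S~1.2]{BP2}).

In \cite{BP2}, Bosser and Pellarin replaced the derivative by explicit forms
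of high vanishing order, and treated the depths $l\leq q^2$. Pellarin
\cite{Pe} then built auxiliary forms by means of Anderson's $t$-motives and a
variant of Siegel's lemma. He obtained the conjectured bound when $w$ exceeds
a multiple of $l^{5/2}$ depending on $q$. A refinement of that construction is
the basis of \cite[Theorem~1.2]{BP3}, which states that
\begin{equation}\label{logbound}
\nu_\infty(f)\leq 252\,q(q^2-1)\,l(w-l)\max\{1,\log_q(w-l)\}
\end{equation}
for all weights $w$ and depths $l\geq1$ (see also Remark~\ref{gap}).

We prove the following.

\begin{Theorem}\label{estimate}
Let $f\neq0$ be a quasi-modular form of weight $w$ and depth $l\geq1$, and
let $d$ be the least integer such that $q^d\geq w$. Then
\begin{equation}\label{mainbound}
\nu_\infty(f)\leq\frac{w+l(q^d-1)}{q+1}\leq l(w-1)<2\,l(w-l).
\end{equation}
In particular (\ref{logbound}) holds, and Conjecture~\ref{conjecture} is true
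with $c(q)=2$.
\end{Theorem}

The idea is to reduce modulo one prime $\gp$ of $A$, of degree $d$. The false
Eisenstein series $E$ is then congruent to a quotient $-h_d/g_d$ of two
coprime modular forms. Substituting this quotient for $E$ and clearing
denominators turns $f$ into a modular form modulo $\gp$ of weight at most
$w+l(q^d-1)$. This modular form is not zero, because the weight of $g_d$ is
too large for $g_d$ to divide the leading coefficient of $f$ as a polynomial
in $E$. The elementary bound for modular forms then gives the theorem.

The closest earlier argument is that of \cite[\S~2.1.3]{BP2}. The same
substitution is made there over $C$, in the form of the resultant of $f$ and
$x_d=-g_dE-h_d$. It is confined to depth $\leq q$ because $x_d$ vanishes only
to order $q^d$. What we add is that this restriction disappears modulo $\gp$,
where $x_d$ is zero as a power series but still irreducible as a polynomial.
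The facts about reduction modulo $\gp$ that we need are due to Gekeler
\cite{Ge} and Vincent \cite{Vi}, who follow the classical theory of Serre and
Swinnerton-Dyer. For classical quasi-modular forms, Craig \cite{Cr} has used
the congruences $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2\pmod p$ to bound
vanishing orders. He combines many primes with estimates for Fourier
coefficients, and obtains a bound $O(w^4\log w)$.

Section~\ref{preliminaries} lists the standard facts that we use, and
Section~\ref{theproof} contains the proof. Nothing from \cite{Pe} or
\cite{BP3} is needed. In Section~\ref{remarks} we show, among other things,
that for $q\geq3$ the first inequality in (\ref{mainbound}) is attained in
arbitrarily large depth.

\section{Preliminaries}\label{preliminaries}

We give the indeterminates $X,Y,Z$ the weights $q-1$, $q+1$, $2$, and the
word \emph{homogeneous} always refers to these weights. We write
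$[k]=\theta^{q^k}-\theta$ for $k\geq1$. A prime of $A$ of degree $d$ divides
$[k]$ if and only if $d$ divides $k$. The notation $\nu_\infty$ is used for
the order in $u$ of a power series over any field.

\subsection{The forms $g$, $h$ and $E$.}

Let $g$ and $h$ be Gekeler's modular forms of weights $q-1$ and $q+1$, and let
$E$ be his false Eisenstein series. By \cite[Theorem~1]{BP}, a quasi-modular
form of weight $w$ and depth $l$ equals $P(g,h,E)$, where $P\in C[X,Y,Z]$ is
homogeneous of weight $w$ and has degree $l$ in $Z$. In particular
$w\geq2l$. The type of the form will play no role.

By \cite[\S~10]{Ge}, we have
\begin{equation}\label{expansions}
g,h,E\in A[[u]],\qquad g=1+\cdots,\qquad h=-u+\cdots.
\end{equation}
The derivation $D=u^2\,d/du$ satisfies
(\cite[\S\S~8--9]{Ge}, or \cite[(2)]{BP})
\begin{equation}\label{derivatives}
Dg=-Eg-h,\qquad Dh=Eh.
\end{equation}

\subsection{The forms $g_k$ and $h_k$.}

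Define $G_k\in A[X,Y]$, homogeneous of weight $q^k-1$, by $G_0=1$, $G_1=X$ and
\begin{equation}\label{recursion}
G_k=X^{q^{k-1}}G_{k-1}+[k-1]\,Y^{(q-1)q^{k-2}}G_{k-2}\qquad(k\geq2).
\end{equation}
Then $g_k:=G_k(g,h)$ is the normalised Eisenstein series of weight $q^k-1$
\cite[Proposition~6.9]{Ge}. The counterpart of the congruence
$E_{p-1}\equiv1\pmod p$ is the following \cite[\S~6]{Ge}: for every prime
$\gp$ of $A$ of degree $d$,
\begin{equation}\label{hasse}
g_d\equiv1\pmod{\gp A[[u]]}.
\end{equation}

Finally, we put
$$H_k=Y\,\frac{\partial G_k}{\partial X},\qquad h_k=H_k(g,h).$$
The polynomial $H_k\in A[X,Y]$ is homogeneous of weight $q^k+1$, and
$H_0=0$, $H_1=Y$.

\section{Proof of Theorem~\ref{estimate}}\label{theproof}

We need two lemmas. Both are known, and we include their proofs. The first is
the usual bound for modular forms (cf.\ \cite[(5.14)]{Ge}), over an arbitrary
field.

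\begin{Lemma}\label{modular}
Let $F$ be a field, and let $x,y\in F[[u]]$ have orders $0$ and $1$
respectively. If $R\in F[X,Y]$ is non-zero and homogeneous of weight $k$, then
$\nu_\infty(R(x,y))\leq k/(q+1)$.
\end{Lemma}

\begin{proof}
A monomial $X^iY^j$ of weight $k$ is determined by $j$, and $j\leq k/(q+1)$.
As $x^iy^j$ has order $j$, the terms of $R(x,y)$ have distinct orders, all at
most $k/(q+1)$.
\end{proof}

Let $\gp$ be a prime of $A$ of degree $d\geq1$ and let $\FF_\gp=A/\gp$. A bar
denotes reduction modulo $\gp$ of the coefficients of a polynomial or a
series. For the next lemma see \cite{Ge,Vi}; the two identities in its proof
are in \cite[\S~2.1]{BP2}.

\begin{Lemma}\label{fraction}
The following properties hold.
\begin{enumerate}
\item In $\FF_\gp[[u]]$, we have $\ol G_d(\ol g,\ol h)=1$ and
$\ol H_d(\ol g,\ol h)=-\ol E$.
\item In $\FF_\gp[X,Y]$, the polynomials $\ol G_d$ and $\ol H_d$ are coprime.
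\end{enumerate}
\end{Lemma}

\begin{proof}
1. The first equality is (\ref{hasse}). By (\ref{derivatives}),
$$D(g^ih^j)=(j-i)\,Eg^ih^j-i\,g^{i-1}h^{j+1}.$$
If $X^iY^j$ has weight $q^d-1$, then $j-i\equiv-1\pmod p$. Hence
$Dg_d=-Eg_d-h_d$. Since $\ol g_d=1$, this reduces to $0=-\ol E-\ol h_d$.

2. The two coefficients in (\ref{recursion}) are killed by
$\partial/\partial X$, so the $H_k$ satisfy the same recursion as the $G_k$.
Therefore $W_k:=G_{k-1}H_k-G_kH_{k-1}$ satisfies $W_1=Y$ and
$W_k=-[k-1]Y^{(q-1)q^{k-2}}W_{k-1}$ for $k\geq2$, which gives
$$G_{d-1}H_d-G_dH_{d-1}=(-1)^{d-1}[1][2]\cdots[d-1]\,Y^{q^{d-1}}.$$
None of $[1],\ldots,[d-1]$ is divisible by $\gp$. So $Y$ is the only possible
common irreducible factor of $\ol G_d$ and $\ol H_d$. It does not divide
$\ol G_d$, because $G_d(X,0)$ is a power of $X$ by (\ref{recursion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}]
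Since $w\geq2l\geq2$, we have $d\geq1$. Choose any prime $\gp$ of degree $d$,
and put $N=\nu_\infty(f)$.

Consider the homogeneous polynomials $P(X,Y,Z)$ of weight $w$, with
$\deg_ZP\leq l$, such that
\begin{equation}\label{system}
P(g,h,E)\equiv0\pmod{u^N}.
\end{equation}
By (\ref{expansions}), this is a system of linear equations over $A$ in the
coefficients of $P$. It has a non-zero solution over $C$, given by $f$, hence
also one over $K$. Scaling the latter, we obtain a solution $P\in A[X,Y,Z]$
with $\ol P\neq0$. Write
$$\ol P=\sum_{i=0}^nP_iZ^i,\qquad P_n\neq0,\quad n\leq l,$$
where $P_i\in\FF_\gp[X,Y]$ is homogeneous of weight $w-2i$, and define
$$R=\sum_{i=0}^nP_i\,(-\ol H_d)^i\,\ol G_d^{\,n-i}\in\FF_\gp[X,Y].$$
This polynomial is homogeneous of weight $w+n(q^d-1)$.

We claim that $R\neq0$. If $n=0$, then $R=P_0\neq0$. If $n\geq1$ and $R=0$,
then $\ol G_d$ divides $P_n\ol H_d^{\,n}$, so it divides $P_n$ by
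Lemma~\ref{fraction}(2). This is impossible, since $\ol G_d$ has weight
$q^d-1$, whereas $P_n$ is non-zero of weight $w-2n\leq q^d-2$.

By Lemma~\ref{fraction}(1) we have $R(\ol g,\ol h)=\ol P(\ol g,\ol h,\ol E)$,
and this series is divisible by $u^N$ by (\ref{system}). The series $\ol g$
and $\ol h$ have orders $0$ and $1$ by (\ref{expansions}), so
Lemma~\ref{modular} gives
$$N\leq\nu_\infty\bigl(R(\ol g,\ol h)\bigr)\leq\frac{w+l(q^d-1)}{q+1}.$$

This is the first inequality of (\ref{mainbound}). The minimality of $d$ gives
$q^d\leq q(w-1)$, whence
$$w+l(q^d-1)\leq(w-l)+ql(w-1)\leq(q+1)\,l(w-1).$$
Finally, $w-1<2(w-l)$ because $w\geq2l$.
\end{proof}

\section{Final remarks}\label{remarks}

\begin{Remark}
It is suggested in \cite{BP3} that $c(q)=1$ may be admissible in
Conjecture~\ref{conjecture}. No smaller constant is possible, since $x_k$ has
weight $q^k+1$, depth $1$ and order $q^k$ \cite[\S~2.1]{BP2}.
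Theorem~\ref{estimate} gives the constant $1$ when $l=1$, and also whenever
$w\geq(q+1)l$. Indeed, in the latter case $\mu:=w-l\geq ql$, and so
$$w+l(q^d-1)\leq\mu+ql(\mu+l-1)\leq\mu+ql\mu+(l-1)\mu=(q+1)\,l\mu.$$
We do not know whether $c(q)=1$ is admissible in all the remaining cases.
\end{Remark}

\begin{Remark}
Let $j\geq0$ and $k\geq1$, and put $l=(q^k-1)/(q-1)$ and $w=l(q^j+1)$. In
\cite{BP4}, a determinant of Hankel type is used to define a form $E_{j,k}$ of
weight $w$ and depth $\leq l$. By \cite[Theorem~1]{BP4},
$$\nu_\infty(E_{j,k})=q^j\,\frac{q^{2k}-1}{q^2-1}
=\frac{w+l(q^{j+k}-1)}{q+1}.$$
Suppose that $q\geq3$. Then $q^{j+k-1}<w\leq q^{j+k}$, so $d=j+k$. By
Theorem~\ref{estimate} (and Lemma~\ref{modular} in depth $0$), no non-zero
form of weight $w$ and depth $\leq l$ vanishes to a higher order. Thus
$E_{j,k}$ is \emph{extremal} for every $k$; in \cite{BP4} this is obtained for
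$k\leq2$. As our bound increases strictly with the depth, $E_{j,k}$ has depth
exactly $l$,\footnote{A comment made without proof in the introduction of the
arXiv version of \cite{BP4} says that the depth is smaller when $k>2$. For
$j=0$ one can check directly that it equals $l$: the diagonal of the
determinant contributes $E^l$, and every other term has lower degree in $E$.}
and it attains the first inequality of (\ref{mainbound}).
\end{Remark}

\begin{Remark}\label{gap}
The derivation of (\ref{logbound}) in the arXiv version of \cite{BP3} appears
to have a gap. Lemma~3.3 there bounds the rank of a module
$\mathbb{M}^\dag_{\mu,\nu,m}$ from below by a multiple of $(\mu-\nu)^2$, but
the sum which computes this rank omits the restriction $s\leq\nu$ on the
elements of the basis. For the value $\nu=1$ used afterwards, the rank grows
only linearly in $\mu$, and the lower bound of Lemma~3.4 there conflicts with
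the upper bound of Lemma~3.2 there. Theorem~\ref{estimate} shows that
(\ref{logbound}) is nevertheless true as stated.
\end{Remark}

\end{document}
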